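\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\err}{\mathrm{err}}
\allowdisplaybreaks

\begin{document}

\title{Euler schemes with non-Gaussian increments for stochastic differential equations with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
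We determine which random variables can replace the Brownian increments of the Euler scheme when the coefficients are only bounded and measurable. For uniformly elliptic equations, the scheme is consistent for all such coefficients if and only if the law of the increments is absolutely continuous. For additive noise, and under moment conditions, we characterize the laws that give any prescribed order up to $1/2$ in total variation. If the increments have independent coordinates and $1/2<s\le 1$, the order is at least $s/2$ exactly when the characteristic function is $O(|\theta|^{-s})$. We also show that discrete increments, such as coin tosses, give order $1/2$ for a large class of discontinuous drifts and payoffs, and that this order is sharp.
\\
\textbf{Mathematics Subject Classification}: 60H35, 60F17, 65C30\\
\textbf{Keywords}: Simplified Euler scheme, Measurable drift, Invariance principle, Total variation, Weak order
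\end{abstract}

\section{Introduction}

Let $W$ be a $d$-dimensional Brownian motion and consider the equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x\in\R^d,\quad 0\le t\le 1.
\end{equation}
To compute $\E[\varphi(X_1)]$ by simulation one only needs an approximation of the law of $X$. The Brownian increments in the Euler scheme are therefore often replaced by other random variables. With $h=1/n$ and $t_k=kh$, one sets $X^h_0=x$ and
\begin{equation}\label{euler}
X^h_{t_{k+1}}=X^h_{t_k}+h\,b(X^h_{t_k})+\sqrt h\,\sigma(X^h_{t_k})\,\xi_{k+1},
\end{equation}
and interpolates linearly. Here $\xi,\xi_1,\xi_2,\dots$ are independent, with a common law $\mu$ of mean zero and identity covariance. For regular data the choice of $\mu$ matters little. The invariance principle holds for every $\mu$ if the coefficients are bounded and continuous and \eqref{sde} has a unique law \cite[Chapter 11]{SV}. For smooth data, the weak order depends only on a few moments of $\mu$ \cite[Chapter 14]{KP}.

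For measurable coefficients, the theory has been developed with \emph{Gaussian} increments. Gy\"ongy and Krylov \cite{GK} proved convergence for a bounded measurable drift, and Zhang \cite{Zh} allowed a measurable, nondegenerate $\sigma$. For additive noise, weak rates were obtained for classes of discontinuous drifts in \cite{NT}. Bencheikh and Jourdain \cite{BJ} then proved order $1/2$ in total variation for every bounded measurable drift; see \cite{JM} for unbounded drifts.

The results on \emph{non-Gaussian} increments require some regularity of the coefficients. Bally and Rey \cite{BR} obtain total variation estimates for smooth coefficients when $\mu$ satisfies a Doeblin condition. Konakov and Mammen \cite{KM} prove local limit theorems, and the recent estimates of Konakov, Kucher and Mammen \cite{KKM} assume a Lipschitz drift, a H\"older diffusion coefficient and increments with a $C^5$ density. Weak rates for H\"older coefficients are given in \cite{Mi}. Krylov and Liptser \cite{KL} allow discontinuities on a negligible set. In dimension one, coin-tossing chains for very irregular diffusions are constructed in \cite{AKU}, but they use modified step sizes in place of \eqref{euler}. To our knowledge, it has remained open for which laws $\mu$ the scheme \eqref{euler} converges when the coefficients are merely measurable, and at what speed.

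This paper answers the first question completely, and the second for additive noise. Both answers depend on the fine structure of $\mu$. The reason is that a bounded drift moves the chain by a distance of order $h$ in one step, which is enough to round its position to a grid. Such a drift erases the smoothing produced by all earlier steps, and only the last increment remains to spread the law. Consequently any singular part of $\mu$, however small, destroys convergence. Among absolutely continuous laws, uniform increments keep the order $1/2$, whereas centred $\chi^2_1$ increments have order exactly $1/4$.

Section \ref{sec:main} contains the notation and the statements. The proofs are in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}

\subsection{Notations}

We write $\widehat\mu(\theta)=\E e^{i\langle\theta,\xi\rangle}$, and $g_t$ for the density of $W_t$. The total variation norm of a measure and the $L^1$ norm of a function are both denoted by $\|\cdot\|$. Coefficients and test functions are Borel functions defined at every point, and bounds such as $|b|\le K$ hold everywhere. With $B(y,r)$ the open ball, put
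\[
\osc(\varphi;y,r)=\sup\{|\varphi(z)-\varphi(z')|:\ z,z'\in B(y,r)\}.
\]
This function is lower semicontinuous in $y$.

If $\sigma=I$ and $b$ is bounded, Girsanov's theorem shows that \eqref{sde} has a weak solution which is unique in law. In this case we use the two errors
\begin{align*}
\Err(h,b)&=\sup_{x}\ \max_{n/2\le j\le n}\big\|\mathrm{Law}(X^h_{t_j})-\mathrm{Law}(X_{t_j})\big\|,\\
\err(h,b)&=\sup_{x}\ \sup_{|v|=1}\big|\E e^{i\langle v,X^h_1\rangle}-\E e^{i\langle v,X_1\rangle}\big|.
\end{align*}
The second involves only smooth test functions, and $\err\le\Err$. For $s\in(0,1]$, we use the following moment condition.
\begin{itemize}
\item[$(M_s)$] If $s<1$, then $\E|\xi|^3<\infty$. If $s=1$, then $\E|\xi|^4<\infty$ and all moments of $\xi$ of order three vanish.
\end{itemize}

\subsection{Convergence for measurable coefficients}

Our first result needs no moments beyond the second.

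\begin{theorem}\label{thm:conv}
The following statements are equivalent.
\begin{itemize}
\item[(i)] The law $\mu$ is absolutely continuous.
\item[(ii)] For every $x$ and all bounded Borel $b,\sigma$ with $\sigma\sigma^*$ uniformly positive definite, the laws of $X^h$ are tight on $C([0,1];\R^d)$, and each limit point as $h\to0$ is the law of a weak solution of \eqref{sde}.
\item[(iii)] For $\sigma=I$ and every $K$, we have $\sup_{|b|\le K}\Err(h,b)\to0$ as $h\to0$.
\item[(iv)] For $\sigma=I$, $x=0$ and every bounded Borel $b$, $X^h_1$ converges in law to $X_1$.
\end{itemize}
If (i) fails, there are $c>0$ and a bounded Borel drift such that, for $\sigma=I$,
\begin{equation}\label{bias}
\E\langle e_1,X^h_1\rangle-\E\langle e_1,X_1\rangle\ge c-h\qquad\text{for all $x$ and $h$.}
\end{equation}
\end{theorem}

\begin{remark}
Under (i), the scheme converges whenever \eqref{sde} has uniqueness in law, for instance if $d\le2$ or if $\sigma$ is continuous \cite[Chapter 7]{SV}. For Gaussian increments this is due to \cite{Zh}. A nonzero absolutely continuous component of $\mu$ suffices for the central limit theorem in total variation \cite{Pr}, but it does not suffice here. The drift in \eqref{bias} steers the chain into a Lebesgue null set which the diffusion does not see.
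\end{remark}

\subsection{Rates for a measurable drift}

In the rest of Section \ref{sec:main}, $\sigma=I$. Suppose that $\mu$ has a density $f$, and let $P\varphi(y)=\E\varphi(y+\xi)$. Define
\[
\omega(r)=\sup_{|z|\le r}\|f(\cdot+z)-f\|,\qquad
\tau_k=\sup_{|\varphi|\le1}\ k^{-d/2}\int_{[0,\sqrt k]^d}\osc(P\varphi;y,k^{-1/2})\,dy .
\]
Thus $\tau_k$ is the largest averaged modulus of smoothness, in the sense of \cite{SP}, that a bounded function can have after one smoothing by $\mu$. The cube in its definition may be replaced by any translate.

\begin{theorem}\label{thm:rate}
Let $\mu$ be absolutely continuous and satisfy $(M_s)$ for some $s\in(0,1]$. Then
\[
\sup_{|b|\le K}\Err(h,b)=O(h^{s/2})\ \text{ for every }K
\quad\Longleftrightarrow\quad \tau_k=O(k^{-s/2}).
\]
\end{theorem}

The condition on $\tau_k$ can be checked in two ways.

\begin{proposition}\label{prop:tau}
(i) We have $\tau_k\le2\omega(k^{-1/2})$.\\
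(ii) If $s\in(1/2,1]$ and $|\widehat\mu(\theta)|\le A\prod_{i=1}^d(1+|\theta_i|)^{-s}$ for some $A$ and all $\theta$, then $\mu$ is absolutely continuous and $\tau_k=O(k^{-s/2})$.
\end{proposition}

Slow decay of $\widehat\mu$ is visible even with smooth test functions.

\begin{theorem}\label{thm:lower}
For every $\mu$ there are a Borel drift with $|b|\le2$ and constants $c,C>0$ such that
\[
\err(h,b)\ge c\sup_{|\theta|\ge2\pi/\sqrt h}|\widehat\mu(\theta)|-C\sqrt h\qquad\text{for all }h.
\]
\end{theorem}

\begin{corollary}\label{cor}
Let $s\in(1/2,1]$. Suppose that $(M_s)$ holds and that $\xi$ has independent coordinates. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\widehat\mu(\theta)=O(|\theta|^{-s})$ as $|\theta|\to\infty$.
\item[(ii)] $\sup_{|b|\le K}\Err(h,b)=O(h^{s/2})$ for every $K$.
\item[(iii)] $\err(h,b)=O(h^{s/2})$ for each bounded Borel $b$.
\end{itemize}
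\end{corollary}

\begin{remark}
Let $\xi$ have independent and identically distributed coordinates.
\begin{itemize}
\item[(i)] The order $1/2$, proved in \cite{BJ} for the Gaussian law, holds for the uniform and Laplace laws. It also holds for the product of two independent standard normal variables, whose density is unbounded.
\item[(ii)] The standardized gamma law with shape $s<1$ satisfies $\omega(r)=O(r^s)$, and its characteristic function has modulus of order $|\theta|^{-s}$. By Theorems \ref{thm:rate} and \ref{thm:lower}, its worst-case order is exactly $s/2$. The case $s=1/2$ is the centred $\chi^2_1$ law.
\item[(iii)] The characteristic function of a scale mixture of Gaussian laws can decay arbitrarily slowly. So the convergence in Theorem \ref{thm:conv} can be arbitrarily slow.
\item[(iv)] The threshold $1/2$ in Corollary \ref{cor} cannot be lowered. For each $s<1/2$ there is a compactly supported singular law on $\R$ with $\widehat\mu(\theta)=O(|\theta|^{-s})$ \cite{Sa}, and Theorem \ref{thm:conv} applies to it after standardization.
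\end{itemize}
\end{remark}

\subsection{Rates for arbitrary increments}

By Theorem \ref{thm:conv}, discrete increments require some restriction on the drift. For $\alpha\in(0,1]$, let $\mathcal O_\alpha$ be the class of bounded Borel functions $\varphi$ for which there is $A$ such that
\[
\E\,\osc(\varphi;x+W_t,r)\le A\,(r/\sqrt t)^\alpha,\qquad x\in\R^d,\ r>0,\ 0<t\le1.
\]
Related Gaussian averages of increments are used in \cite{NT}. The class $\mathcal O_\alpha$ is stable under sums and products, and it contains $\mathcal O_1$ and the bounded $\alpha$-H\"older functions. The class $\mathcal O_1$ contains:
\begin{itemize}
\item indicators of convex Borel sets \cite[Section 3]{BhR};
\item bounded functions that are Lipschitz on each of finitely many regions cut out by Lipschitz graphs;
\item bounded Borel functions that are nondecreasing in each variable, since then $\osc(\varphi;y,r)\le\varphi(y+r\mathbf e)-\varphi(y-r\mathbf e)$ with $\mathbf e=(1,\dots,1)$. In particular, it contains all functions of bounded variation on $\R$.
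\end{itemize}

\begin{theorem}\label{thm:any}
Let $\alpha\in(0,1]$ and let $\mu$ be any law satisfying $(M_\alpha)$. If $\varphi$ and the components of $b$ belong to $\mathcal O_\alpha$, then there is $C$ such that
\[
\big|\E\varphi(X^h_1)-\E\varphi(X_1)\big|\le Ch^{\alpha/2}\qquad\text{for all $x$ and $h$.}
\]
\end{theorem}

\begin{remark}
The order $1/2$ is sharp for coin tosses, even when $\varphi$ is smooth. Take $d=2$, $x=0$, $\varphi(y)=\sin y_2$ and $\xi$ uniform on $\{-1,1\}^2$. The drifts $\1_{\{y_1\ge0\}}e_2$ and $\1_{\{y_1>0\}}e_2$ define the same diffusion. The two schemes give the values $(\cos\sqrt h)^n\,\E\sin A$ and $(\cos\sqrt h)^n\,\E\sin A'$, where $A,A'\in[0,1]$ are the fractions of time that a simple random walk spends in $[0,\infty)$ and in $(0,\infty)$. Since $A\ge A'$ and $\E[A-A']\ge c\sqrt h$, the error is not $o(\sqrt h)$ for at least one of the two drifts. Both drifts are divergence free, so with Gaussian increments the error is $O(h\log(1/h))$ \cite[Theorem 2.3]{BJ}.
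\end{remark}

\section{Proofs}\label{sec:proofs}

We write $\delta=\sqrt h$, $Z_k=X^h_{t_k}$ and $\F_k=\sigma(\xi_1,\dots,\xi_k)$. Positive constants $c,C$ may change from line to line. They never depend on $h$ or $x$. Except in the proof of Theorem \ref{thm:any}, they depend on $b$ only through a bound $K$ for $|b|$.

\subsection{A discrete Krylov estimate}

The next lemma is a version of Krylov's estimate \cite{Kr}. The Gaussian case is in \cite{Zh}, and related estimates for increments that are uniform on balls with positive probability are in \cite{ABP}. We follow the classical approach through the Monge--Amp\`ere equation, using the following form of the theorems of Brenier and McCann \cite[Theorems 2.12 and 4.8]{Vi}. If $F\ge0$ is integrable with bounded support, and $\rho$ is the radius of a ball of volume $\int F$, then there is a convex $\rho$-Lipschitz function $u$ on $\R^d$ whose pointwise Hessian satisfies $\det\nabla^2u=F$ almost everywhere on $\{F>0\}$.

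\begin{lemma}\label{lem:krylov}
Let $\mu$ have a density $f$, and let $b,\sigma$ be as in Theorem \ref{thm:conv}(ii). For each $\eps>0$ there is $C_\eps$ such that, for all $h$ and all Borel $H:\R^d\to[0,1]$,
\[
h\sum_{k=1}^n\E H(Z_k)\le C_\eps\|H\|_{L^d}+\eps .
\]
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $H$ has bounded support. Put $Y_k=Z_k+hb(Z_k)$. Choose $L$ such that $\PP(f(\xi)>L\text{ or }|\xi|>L)\le\eps$. Let $\widetilde H(y)$ be the average of $H$ over the ball with centre $y$ and radius $(1+L\sup|\sigma|)\delta$. Then $\|\widetilde H\|_{L^d}\le\|H\|_{L^d}$, and a change of variables gives
\begin{equation}\label{k1}
\E[H(Z_{k+1})\mid\F_k]\le\eps+C_\eps\inf_{B(Y_k,\delta)}\widetilde H .
\end{equation}
Take $u$ as above with $F=\widetilde H^d$. Its Lipschitz constant is at most $C\|H\|_{L^d}$. By the inequality of arithmetic and geometric means, the measure $\Delta u$ dominates $\widetilde H(y)\,dy$.

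Let $\bar\xi$ be a bounded centred truncation of $\xi$ for which $\Sigma=\E[\xi\bar\xi^{\,*}]$ is invertible. For all $z$ in a small ball around $0$, the weight $m=1+\langle\Sigma^{-1}z,\bar\xi\rangle$ satisfies
\[
0\le m\le2,\qquad \E m=1,\qquad \E[m\xi]=z.
\]
Condition on $\F_k$, choose a subgradient $\zeta$ of $u$ at $Y_k$, and set $w(y)=u(Y_k+y)-u(Y_k)-\langle\zeta,y\rangle\ge0$. Jensen's inequality with the weight $m$, together with ellipticity, gives $c\in(0,1]$ such that
\[
\sup_{|y|\le c\delta}w(y)\le2\,\E[w(\delta\sigma(Z_k)\xi_{k+1})\mid\F_k]
=2\big(\E[u(Z_{k+1})\mid\F_k]-u(Y_k)\big).
\]
Testing $\Delta w$ against a nonnegative bump function at scale $c\delta$ gives
\[
\delta^d\inf_{B(Y_k,\delta)}\widetilde H\le C\delta^{d-2}\sup_{|y|\le c\delta}w(y).
\]
Therefore
\[
h\sum_{k=0}^{n-1}\E\inf_{B(Y_k,\delta)}\widetilde H
\le C\sum_{k=0}^{n-1}\E[u(Z_{k+1})-u(Y_k)]
\le C\|H\|_{L^d}\big(\E|Z_n-x|+K\big).
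\]
Since $\E|Z_n-x|\le C$, the lemma follows from \eqref{k1}.
\end{proof}

\subsection{Some auxiliary estimates}\label{sec:aux}

In this subsection $\sigma=I$ and $|b|\le K$. Let $\nu_k$ be the law of $Z_k$ and $p_t$ the law of $X_t$, identified with its density when $t>0$. Both $\nu_0$ and $p_0$ are the unit mass at $x$. We use two known facts, valid for $0<t\le1$. The first is Aronson's estimate \cite{Ar}: for some $C=C(K,d)\ge1$,
\begin{equation}\label{aronson}
C^{-1}g_{t/C}(y-x)\le p_t(y)\le Cg_{Ct}(y-x).
\end{equation}
The second is a consequence of It\^o's formula (see \cite{Ma,NT}):
\begin{equation}\label{mild}
p_t=g_t*\nu_0-\int_0^t\dv\big(g_{t-r}*(b\,p_r)\big)\,dr .
\end{equation}
As in \cite{BJ}, we compare \eqref{mild} with a discrete analogue. For a finite signed measure $\lambda$, let $\lambda^\delta$ be its image under $y\mapsto\delta y$, and put
\[
D\lambda=(\mathrm{id}+hb)_\#\lambda-\lambda,\qquad
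\T_m\lambda=-h\dv\big(g_{mh}*(b\lambda)\big).
\]
Since $\|\nabla^rg_t\|\le C_rt^{-r/2}$, we have
\begin{equation}\label{Tbound}
\|\T_m\lambda\|\le C\delta m^{-1/2}\|\lambda\|.
\end{equation}

\begin{lemma}\label{lem:diff}
For $n\ge2$ and $1\le j\le n$,
\[
\Big\|p_{t_j}-g_{t_j}*\nu_0-\sum_{k=0}^{j-1}\T_{j-k}\,p_{t_k}\Big\|\le C\delta,
\qquad \|p_1-\mu^\delta*p_{t_{n-1}}\|\le C\delta .
\]
\end{lemma}

\begin{proof}
For $0\le a\le h$, Taylor's formula shows that both $\|\nabla g_{u+a}-\nabla g_u\|$ and $\|\mu^\delta*\nabla g_u-\nabla g_u\|$ are at most $C\min(u^{-1/2},hu^{-3/2})$. The integral of this bound over $u>0$ is $C\delta$. The same two differences for $g_u$ in place of $\nabla g_u$ are at most $Ch/u$. Hence \eqref{mild} gives, for $k\ge1$ and $r\in[t_k,t_{k+1}]$,
\[
\|p_r-p_{t_k}\|+\|\mu^\delta*p_{t_k}-p_{t_k}\|\le C(k^{-1}+\delta).
\]
Taking $k=n-1$ proves the second assertion. We also get $\|p_r-p_{t_k}\|\le C(k+1)^{-1/2}$ for $0\le k<n$. Freezing the time at $t_k$ on each interval in \eqref{mild} therefore produces an error of at most
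\[
C\delta\sum_{k=0}^{j-1}\big\{(j-k)^{-3/2}+(j-k)^{-1/2}(k+1)^{-1/2}\big\}\le C\delta.\qedhere
\]
\end{proof}

We next study the convolution powers of $\mu$. There are two settings, each with an auxiliary probability measure $J$.
\begin{itemize}
\item[(A)] The law $\mu$ is absolutely continuous, and $J$ is the unit mass at $0$.
\item[(B)] The law $\mu$ is arbitrary, and $J$ is an even Schwartz probability density whose Fourier transform is supported in a sufficiently small ball around $0$.
\end{itemize}
The next proof combines the splitting used in \cite{Pr,BR} with Lindeberg's replacement method.

\begin{lemma}\label{lem:clt}
In either setting there are $q\in(0,1)$, smooth functions $S_m$ and measures $R_m$, with $R_m=0$ in (B), such that for $m\ge1$ and $r\ge0$,
\[
J*\mu^{*m}=S_m+R_m*\mu,\qquad \|\nabla^rS_m\|\le C_rm^{-r/2},\qquad \|R_m\|\le Cq^m .
\]
Moreover,
\[
\eta_m:=\|S_m-g_m\|+\sqrt m\,\|\nabla S_m-\nabla g_m\|+q^m\longrightarrow0.
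\]
Under $(M_s)$, we have $\eta_m=O(m^{-s/2})$ if $s<1$, and $\eta_m=O(m^{-2/3})$ if $s=1$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\kappa$ be a compactly supported probability measure and $F$ a Schwartz function. Suppose that $|\widehat\kappa(\theta)|\le(1+c|\theta|^2)^{-1}$ on the support of $\widehat F$. We claim that
\begin{equation}\label{smooth}
\|\nabla^r(F*\kappa^{*j})\|\le C_r(1+j)^{-r/2},\qquad j\ge0.
\end{equation}
After a translation, $\kappa$ is centred. Then $|\nabla\widehat\kappa(\theta)|\le C|\theta|$, and the higher derivatives of $\widehat\kappa$ are bounded. For a multi-index $\gamma$ of length $r$ and $j\ge2d$, the derivatives of order at most $d$ of
\[
\theta^\gamma\,\widehat F(\theta/\sqrt j)\,\widehat\kappa(\theta/\sqrt j)^j
\]
are thus bounded by $C(1+|\theta|)^{r+d}(1+c|\theta|^2/j)^{-j/2}$. The last factor decreases with $j$, so these functions are bounded in $H^d(\R^d)$ for large $j$. Their inverse Fourier transforms are then bounded in $L^1$, by the Cauchy--Schwarz inequality. Scaling gives \eqref{smooth} for large $j$, and the remaining values of $j$ are trivial.

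\emph{Step 2.} In (B), write $\mu=a\kappa+(1-a)\rho$ with $a\in(0,1)$, where $\rho$ is a probability measure and $\kappa$ is compactly supported with nondegenerate covariance. The bound on $\widehat\kappa$ in Step 1 holds near $0$, and we take $\widehat J$ supported in this neighbourhood. Put $S_m=J*\mu^{*m}$. Expand $\mu^{*m}$ by the binomial formula and apply \eqref{smooth} with $F=J$. This gives the derivative bounds, because $\E(1+B)^{-r/2}\le C_rm^{-r/2}$ when $B$ is binomial with parameters $m,a$.

In (A), the density $f*f$ dominates the nonzero continuous function $(f\wedge1)*(f\wedge1)$. Hence $\mu^{*2}=a\kappa+(1-a)\rho$, where $a\in(0,1)$ and $\kappa$ is a smooth compactly supported probability density. The bound on $\widehat\kappa$ now holds everywhere. Write $m=2l+i$ with $i\in\{1,2\}$, and expand $\mu^{*i}*(a\kappa+(1-a)\rho)^{*l}$. The term with no factor $\kappa$ has the form $R_m*\mu$, with $\|R_m\|=(1-a)^l$. Let $S_m$ be the sum of the other terms, and apply \eqref{smooth} with $F=\kappa$.

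\emph{Step 3.} With $g_0$ the unit mass at $0$,
\[
J*\mu^{*m}-J*g_m=\sum_{j=0}^{m-1}\big(J*\mu^{*j}*g_{m-1-j}\big)*(\mu-g_1).
\]
Let $m\ge3$. One of $j$ and $m-1-j$ is at least $(m-1)/2$. So each measure $J*\mu^{*j}*g_{m-1-j}$ is the sum of a function $G$ with $\|\nabla^rG\|\le C_rm^{-r/2}$ and a measure of mass at most $Cq^{m/2}$. The moments of $\mu$ and $g_1$ agree up to order two, and Taylor's formula yields
\[
m\,\|G*(\mu-g_1)\|\le C\,\E\min\big(|\xi|^2,\,m^{-1/2}|\xi|^3\big)+Cm^{-1/2}.
\]
Under $(M_1)$, one more term of the expansion improves the right side to $C/m$. Also $\|J*g_m-g_m\|\le C/m$, since $J$ is even. Thus $\|S_m-g_m\|\to0$. This norm is $O(m^{-1/2})$ if $\E|\xi|^3<\infty$, and $O(m^{-1})$ under $(M_1)$.

Finally, the interpolation inequality $\|\nabla G\|\le C_r\|G\|^{1-1/r}\|\nabla^rG\|^{1/r}$ gives
\[
\sqrt m\,\|\nabla S_m-\nabla g_m\|\le C_r\|S_m-g_m\|^{1-1/r}.
\]
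Take $r$ large if $s<1$, and $r=3$ if $s=1$.
\end{proof}

In either setting, define
\[
\lambda_k=J^\delta*\nu_k,\qquad E_k=\|\lambda_k-p_{t_k}\|,\qquad
\beta_j=\eta_j+\delta+\delta\sum_{m=1}^jm^{-1/2}\eta_m .
\]
Since $\delta\le j^{-1/2}$ for $j\le n$, Lemma \ref{lem:clt} shows that
\begin{equation}\label{beta}
\beta_j\le Cj^{-s/2},\qquad 1\le j\le n,\quad\text{under }(M_s).
\end{equation}

\begin{lemma}\label{lem:duhamel}
For $1\le j\le n$,
\[
E_j\le C\beta_j+\sum_{k=1}^{j-1}\|\T_{j-k}(\nu_k-p_{t_k})\|+C\sum_{k=1}^{j-1}q^{j-k}\|\mu^\delta*D\nu_k\| .
\]
In setting (B) the last sum is absent.
\end{lemma}

\begin{proof}
Iterating $\nu_{k+1}=\mu^\delta*(\nu_k+D\nu_k)$ gives
\[
\lambda_j=(J*\mu^{*j})^\delta*\nu_0+\sum_{k=0}^{j-1}\big(S_{j-k}^\delta+R_{j-k}^\delta*\mu^\delta\big)*D\nu_k .
\]
The first term differs from $g_{t_j}*\nu_0$ by at most $C\eta_j$. By Taylor's formula and Lemma \ref{lem:clt},
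\[
\|S_m^\delta*D\nu_k-\T_m\nu_k\|
\le Ch^2\|\nabla^2S_m^\delta\|+Ch\|\nabla S_m^\delta-\nabla g_{mh}\|
\le C\big(hm^{-1}+\delta m^{-1/2}\eta_m\big).
\]
These errors add up to at most $C\beta_j$, because $h\log(1+n)\le C\delta$. Now subtract the expansion in Lemma \ref{lem:diff}. For $k=0$ we have $\nu_0=p_0$, and the term containing $R_j$ is at most $Cq^j\le C\beta_j$.
\end{proof}

\begin{lemma}\label{lem:gronwall}
There is $\eps_0=\eps_0(q)>0$ with the following property. If $s\in[0,1]$ and the nonnegative numbers $u_1,\dots,u_n$ satisfy
\[
u_j\le Aj^{-s/2}+\sum_{k=1}^{j-1}\big\{C_0\delta(j-k)^{-1/2}+\eps_0q^{j-k}\big\}u_k ,
\]
then $u_j\le CAj^{-s/2}$, where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Since $j/k\le1+(j-k)$, we can choose $\eps_0$ such that $\eps_0\sum_{k<j}q^{j-k}(j/k)^{1/2}\le1/4$ for all $j$. For $\Lambda>0$, separating $k\ge j/2$ from $k<j/2$ gives
\[
\sum_{k=1}^{j-1}\frac{\delta\sqrt{j/k}}{\sqrt{j-k}}\,e^{-\Lambda(t_j-t_k)}
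\le C\int_0^\infty\frac{e^{-\Lambda t}}{\sqrt t}\,dt+C\sqrt{t_j}\,e^{-\Lambda t_j/2}\le C\Lambda^{-1/2}.
\]
Choose $\Lambda$ such that $C_0$ times this bound is at most $1/4$. Then $U=\max_je^{-\Lambda t_j}j^{s/2}u_j$ satisfies $U\le A+U/2$.
\end{proof}

In setting (A) we have $\lambda_k=\nu_k$, and the definition of $\omega$ gives
\begin{equation}\label{omega}
\|\mu^\delta*D\lambda\|\le\omega(K\delta)\|\lambda\|.
\end{equation}
Moreover $\omega(K\delta)\to0$ as $h\to0$, by continuity of translations in $L^1$.

\subsection{Proof of Theorem \ref{thm:conv}}

Each of (ii) and (iii) implies (iv). It remains to prove three implications.

\emph{(i) implies (ii).} The drift part of $X^h$ is uniformly Lipschitz. The increments of its martingale part have conditional variances at most $Ch$ and satisfy Lindeberg's condition. This gives tightness. Let $\mathcal L$ be the generator of \eqref{sde} and let $\varphi\in C_c^\infty(\R^d)$. By Taylor's formula,
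\begin{equation}\label{gen}
\E[\varphi(Z_{k+1})-\varphi(Z_k)\mid\F_k]=h\,\mathcal L\varphi(Z_k)+o(h),
\end{equation}
uniformly in $k$ and $Z_k$.

Let $Q$ be a limit point. Lemma \ref{lem:krylov} passes to the limit for continuous $H$. By monotone convergence, the expected time spent in an open set $O$ under $Q$ is therefore at most $C_\eps|O|^{1/d}+\eps$. By Lusin's theorem there is $G\in C_c(\R^d)$, with $\sup|G|\le\sup|\mathcal L\varphi|$, which equals $\mathcal L\varphi$ outside an open set $O$ of arbitrarily small measure. Replacing $\mathcal L\varphi$ by $G$ in $h\sum_k\mathcal L\varphi(Z_k)$, or in $\int_0^t\mathcal L\varphi(X_r)\,dr$ under $Q$, costs at most $C(C_\eps|O|^{1/d}+\eps+h)$ in $L^1$. The functionals containing $G$ are continuous. Letting $h\to0$, then $|O|\to0$, and then $\eps\to0$, we deduce from \eqref{gen} that $\varphi(X_t)-\int_0^t\mathcal L\varphi(X_r)\,dr$ is a $Q$-martingale. So $Q$ is the law of a weak solution.

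\emph{(i) implies (iii).} Use setting (A). Since $\eta_m\to0$, Lemma \ref{lem:duhamel} together with \eqref{Tbound} and \eqref{omega} gives
\[
E_j\le C_1\eta_j+o(1)+C\delta\sum_{k=1}^{j-1}(j-k)^{-1/2}E_k ,
\]
where $o(1)$ tends to zero with $h$, uniformly in $j$, $x$ and $|b|\le K$. Also $\max_{j\le n}\delta\sum_{k<j}(j-k)^{-1/2}\eta_k\to0$. Lemma \ref{lem:gronwall}, applied with $s=0$ to $u_j=(E_j-C_1\eta_j)^+$, shows that $E_j\le C_1\eta_j+o(1)$. This proves (iii).

\emph{(iv) implies (i).} Suppose that (i) fails. The variables $X_1^h$ are bounded in $L^2$, so \eqref{bias} contradicts (iv). We now construct the drift in \eqref{bias}.

There is a compact set $\Gamma$ with $|\Gamma|=0$ and $a=\mu(\Gamma)>0$. Enumerate $\mathbb Q^d$ as $y_1,y_2,\dots$, and choose $r_{i,m}>0$ so small that
\[
|B(y_i,r_{i,m})+n^{-1/2}\Gamma|\le2^{-i-m}\qquad\text{for all }n\le m.
\]
The sets $O_m=\bigcup_iB(y_i,r_{i,m})$ are open and dense, and
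\[
\mathcal N=\bigcup_{n\ge1}\ \bigcap_{m\ge n}\big(O_m+n^{-1/2}\Gamma\big)
\]
is a Borel set of Lebesgue measure zero.

Enumerate all pairs of positive integers as $(n_l,m_l)_{l\ge1}$, and fix an enumeration of the closed balls with rational centre and positive rational radius. For $y\in\R^d$, let $B_0(y)$ be the closed ball with centre $\1_{\mathcal N}(y)e_1$ and radius $a/4$. Let $B_l(y)$ be the first rational ball $B\subset B_{l-1}(y)$ that has radius at most $2^{-l}$ and satisfies $y+n_l^{-1}B\subset O_{m_l}$. Such a ball exists because $O_{m_l}$ is open and dense. For fixed $B$ the last inclusion is an open condition on $y$, so $B_l(y)$ depends measurably on $y$. Let $b(y)$ be the common point of the balls $B_l(y)$. Then $b$ is Borel, and for every $y$,
\[
|b(y)-\1_{\mathcal N}(y)e_1|\le a/4,\qquad y+n^{-1}b(y)\in O_m\quad\text{for all }n,m.
\]
Hence, for every step size, $Z_{k+1}\in\mathcal N$ whenever $\xi_{k+1}\in\Gamma$. It follows that
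\[
\E\langle e_1,Z_n-x\rangle\ge(1-h)a-a/4.
\]
On the other hand $\PP(X_t\in\mathcal N)=0$ for $t>0$, so $\E\langle e_1,X_1-x\rangle\le a/4$. This proves \eqref{bias} with $c=a/2$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}

We use setting (A). Testing against $\varphi(\cdot/\delta)$ gives
\begin{equation}\label{dual}
\|\mu^\delta*Dp_t\|=\sup_{|\varphi|\le1}\int\big\{P\varphi\big(y/\delta+\delta b(y)\big)-P\varphi(y/\delta)\big\}\,p_t(y)\,dy .
\end{equation}

\emph{Sufficiency.} Let $1\le k\le n$ and $r=k^{-1/2}$, so that $\delta\le r$. By \eqref{aronson} and \eqref{dual},
\[
\|\mu^\delta*Dp_{t_k}\|\le C\sup_{|\varphi|\le1}\int\osc\big(P\varphi;y,(K+1)r\big)\,g_{Ck}(y-x/\delta)\,dy .
\]
Cover $B(0,K+1)$ by finitely many unit balls with centres $z_l$. Any two points of $B(0,K+1)$ are joined by a chain of overlapping balls of the cover. Hence
\[
\osc(P\varphi;y,(K+1)r)\le\sum_l\osc(P\varphi;y+rz_l,r).
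\]
Partition $\R^d$ into cubes $Q$ of side $\sqrt k$. Each term on the right has average at most $\tau_k$ over each cube, and $\sum_Q|Q|\sup_Qg_{Ck}(\cdot-x/\delta)\le C$. So $\|\mu^\delta*Dp_{t_k}\|\le C\tau_k$, and \eqref{omega} yields
\[
\|\mu^\delta*D\nu_k\|\le C\tau_k+\omega(K\delta)E_k .
\]
Suppose that $\tau_k\le Ck^{-s/2}$. Then $\sum_{k<j}q^{j-k}\tau_k\le Cj^{-s/2}$. Lemma \ref{lem:duhamel}, \eqref{Tbound} and \eqref{beta} give
\[
E_j\le Cj^{-s/2}+C\sum_{k=1}^{j-1}\big\{\delta(j-k)^{-1/2}+\omega(K\delta)q^{j-k}\big\}E_k .
\]
For small $h$, Lemma \ref{lem:gronwall} applies and gives $E_j\le Cj^{-s/2}$. This is the required bound when $j\ge n/2$.

\emph{Necessity.} Let $n\ge2$ and $x=0$. For $|\varphi|\le1$ put
\[
V_\varphi(y)=\sup_{|z|<\delta}\{P\varphi(y+z)-P\varphi(y)\}\ge0.
\]
Then $\osc(P\varphi;y,\delta)=V_\varphi(y)+V_{-\varphi}(y)$. We can therefore choose $\varphi$ such that the average of $V_\varphi$ over $[0,\sqrt n]^d$ is at least $\tau_n/4$. Enumerate the rational points of the open unit ball, and let $b(y)$ be the first point $z$ with
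\[
P\varphi(y/\delta+\delta z)-P\varphi(y/\delta)\ge\tfrac12V_\varphi(y/\delta).
\]
Since $P\varphi$ is continuous, this defines a Borel drift with $|b|\le1$. By \eqref{aronson}, $p_{t_{n-1}}\ge c$ on $[0,1]^d$. So \eqref{dual} gives $\|\mu^\delta*Dp_{t_{n-1}}\|\ge c\tau_n$. On the other hand,
\[
\mu^\delta*Dp_{t_{n-1}}=(\nu_n-p_1)+(p_1-\mu^\delta*p_{t_{n-1}})-\mu^\delta*(\mathrm{id}+hb)_\#(\nu_{n-1}-p_{t_{n-1}}).
\]
By Lemma \ref{lem:diff}, $c\tau_n\le2\,\Err(h,b)+C\delta$. This completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:tau}}

Part (i) follows from $|P\varphi(y+z)-P\varphi(y)|\le\omega(|z|)$. In part (ii), $\widehat\mu\in L^2$, so $\mu$ has a density in $L^2$.

Put $[G]^2=\int|\widehat G(\theta)|^2\prod_i(1+\theta_i^2)^s\,d\theta$. We first show that, for continuous $G$,
\begin{equation}\label{amalgam}
\Big\|\sup_{|z|\le1}|G(\cdot+z)|\Big\|_{L^2}\le C[G].
\end{equation}
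We have $G=w*H$, where $\|H\|_{L^2}\le C[G]$ and $w$ is the tensor product of $d$ one-dimensional Bessel kernels of order $s$. This kernel is square integrable because $s>1/2$, and it decays exponentially \cite[Chapter V.3]{St}. For $|z|\le1$,
\[
|G(y+z)|\le\sum_{l\in\mathbb Z^d}\|w\|_{L^2(l+[0,1]^d)}\,\|H\|_{L^2(B(y-l,\,1+\sqrt d))}.
\]
The first factors are summable in $l$, so Minkowski's inequality gives \eqref{amalgam}.

Let $0<r\le1$, $\psi\in L^2$ and $G(y)=P\psi(ry)$. Write $G=G_0+G_1$, where $\widehat G_0=\widehat G\,\1_{[-1,1]^d}$. The hypothesis on $\widehat\mu$ implies
\begin{align*}
|\widehat\mu(\theta/r)|&\le Cr^s\prod_i(1+|\theta_i|)^{-s}&&\text{if }\theta\notin[-1,1]^d,\\
|\theta|\,|\widehat\mu(\theta/r)|&\le Cr^s&&\text{if }\theta\in[-1,1]^d .
\end{align*}
Hence $[G_1]+[\nabla G_0]\le Cr^s\|\psi(r\,\cdot)\|_{L^2}$. Also
\[
\osc(G;y,1)\le2\sup_{B(y,1)}|G_1|+2\sup_{B(y,1)}|\nabla G_0|.
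\]
Applying \eqref{amalgam} and scaling back, we obtain
\begin{equation}\label{L2osc}
\|\osc(P\psi;\cdot,r)\|_{L^2}\le Cr^s\|\psi\|_{L^2}.
\end{equation}

Now let $|\varphi|\le1$, $r=k^{-1/2}$ and $Q=[0,\sqrt k]^d$. Let $\psi$ equal $\varphi$ on $[-2\sqrt k,3\sqrt k]^d$ and zero elsewhere. At points within distance $1$ of $Q$,
\[
|P\varphi-P\psi|\le\PP(|\xi|\ge\sqrt k)\le d/k.
\]
By \eqref{L2osc} and the Cauchy--Schwarz inequality, the average of $\osc(P\varphi;\cdot,r)$ over $Q$ is at most
\[
2d/k+C|Q|^{-1/2}r^s\|\psi\|_{L^2}\le Ck^{-s/2}.
\]
This proves (ii). \qed

\subsection{Proofs of Theorem \ref{thm:lower} and Corollary \ref{cor}}

Fix $h$ and $\theta$ with $|\theta|\ge2\pi/\delta$. Write $\{u\}$ for the fractional part of $u$, and put
\[
v=\theta/|\theta|,\qquad \ell=2\pi\delta/|\theta|\le h,\qquad N=\lfloor h/\ell\rfloor,\qquad
\vartheta_k=\{\langle\theta,\xi_k\rangle/2\pi\}.
\]
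Note that $1/2<N\ell/h\le1$. Let $\chi_t(u)=1$ if $\cos2\pi(u-t)\ge0$, and $\chi_t(u)=-1$ otherwise. Then
\[
\int_0^1e^{2\pi it}\,\E\chi_t(\vartheta_1)\,dt=\frac2\pi\,\widehat\mu(\theta).
\]
So for some $t$, the function $\chi=\chi_t$ satisfies $|\E\chi(\vartheta_1)|\ge(2/\pi)|\widehat\mu(\theta)|$. Define
\[
\gamma^\pm(u)=\frac\ell h\big(\pm N\chi(u)-u\big)\quad(0\le u<1),\qquad
b^\pm(y)=\gamma^\pm\big(\{\langle v,y\rangle/\ell\}\big)\,v .
\]
We have $|b^\pm|\le2$. The functions $\gamma^+$ and $\gamma^-$ have the same integral $\bar\gamma=-\ell/(2h)$ over $[0,1)$.

\emph{The schemes.} By construction, $\langle v,y+hb^\pm(y)\rangle\in\ell\mathbb Z$ for every $y$. Hence $\{\langle v,Z_k\rangle/\ell\}=\vartheta_k$ for $k\ge1$, and
\[
\langle v,Z_n-x\rangle=\delta\sum_{k=1}^n\langle v,\xi_k\rangle+h\sum_{k=1}^{n-1}\gamma^\pm(\vartheta_k)+O(h).
\]
The $\vartheta_k$ are independent and identically distributed. With $a^\pm=\E\gamma^\pm(\vartheta_1)$, a variance estimate gives
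\begin{equation}\label{low1}
\E e^{i\langle v,Z_n-x\rangle}=e^{ia^\pm}\,\widehat\mu(\delta v)^n+O(\delta).
\end{equation}
Here $|\widehat\mu(\delta v)|^n\ge(1-h/2)^n\ge1/2$. Moreover $a^+-a^-=2(N\ell/h)\,\E\chi(\vartheta_1)\in[-2,2]$, so that $|e^{ia^+}-e^{ia^-}|\ge c|\widehat\mu(\theta)|$.

\emph{The diffusions.} The process $V=\langle v,X\rangle$ is a one-dimensional Brownian motion with drift $\gamma^\pm(\{V/\ell\})$. There is an $\ell$-periodic function $w$ with Lipschitz derivative such that
\[
\tfrac12w''=\gamma^\pm(\{\cdot/\ell\})-\bar\gamma\ \text{ a.e.},\qquad |w'|\le C\ell,\qquad |w|\le C\ell^2 .
\]
The It\^o--Tanaka formula for $w(V)$ gives $\E\big|\int_0^1\gamma^\pm(\{V_t/\ell\})\,dt-\bar\gamma\big|\le C\ell$. Thus, for both signs,
\begin{equation}\label{low2}
\E e^{i\langle v,X_1-x\rangle}=e^{i\bar\gamma-1/2}+O(h).
\end{equation}
Compare \eqref{low1} with \eqref{low2}. For each starting point, at least one of the drifts $b^\pm$ gives an error of at least $c|\widehat\mu(\theta)|-C\delta$ on the test function $e^{i\langle v,\cdot\rangle}$. The constants do not depend on $\theta$.

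\emph{A single drift.} Choose points $x_n$ such that the balls $B(x_n,n)$ are disjoint. For each $n$, choose $\theta$ attaining at least half of the supremum in the theorem, and let $b_n$ be the drift just found for the starting point $x_n$. Set $b=b_n$ on $B(x_n,n)$, and $b=0$ outside these balls. By Doob's inequality, the diffusion and the $n$-step scheme started at $x_n$ leave $B(x_n,n)$ by time $1$ with probability at most $Cn^{-2}$. Replacing $b_n$ by $b$ therefore changes the error by $O(h^2)$. This proves Theorem \ref{thm:lower}.

We turn to Corollary \ref{cor}. By independence of the coordinates, (i) gives the hypothesis of Proposition \ref{prop:tau}(ii). Theorem \ref{thm:rate} then gives (ii), which clearly implies (iii). Finally, (iii) and Theorem \ref{thm:lower} show that $\sup_{|\theta|\ge2\pi\sqrt n}|\widehat\mu(\theta)|=O(n^{-s/2})$, which is (i). \qed

\subsection{Proof of Theorem \ref{thm:any}}

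We use setting (B). Let $U$ have density $J$ and be independent of the scheme, so that $\lambda_k$ is the law of $Z_k+\delta U$. Since $J$ is analytic and not identically zero, $\PP(|U|<1)>0$.

Let $\psi\in\mathcal O_\alpha$, $\rho>0$ and $1\le k\le n$. On the event $\{|U|<1\}$,
\[
\osc(\psi;Z_k,\delta\rho)\le\osc(\psi;Z_k+\delta U,\delta(\rho+1)).
\]
Take expectations, replace $\lambda_k$ by $p_{t_k}$, and use \eqref{aronson} and the definition of $\mathcal O_\alpha$. This gives
\[
\E\osc(\psi;Z_k,\delta\rho)\le C\big(E_k+(1+\rho)k^{-\alpha/2}\big).
\]
Choosing $\rho=1+|u|$ and integrating against $J(u)\,du$, we get
\begin{equation}\label{shift}
\E|\psi(Z_k+\delta U)-\psi(Z_k)|\le C\big(E_k+k^{-\alpha/2}\big).
\end{equation}

Next, write
\begin{align*}
\T_m(\lambda_k-\nu_k)(y)
={}&-h\,\E\big\langle\nabla g_{mh}(y-Z_k-\delta U),\ b(Z_k+\delta U)-b(Z_k)\big\rangle\\
&-h\,\E\big\langle\nabla g_{mh}(y-Z_k-\delta U)-\nabla g_{mh}(y-Z_k),\ b(Z_k)\big\rangle .
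\end{align*}
The first term is estimated by applying \eqref{shift} to the components of $b$. Since $U$ is centred and independent of $Z_k$, the second has norm at most $Ch^2\|\nabla^3g_{mh}\|\le C\delta m^{-3/2}$. Together with \eqref{Tbound}, this yields
\[
\|\T_m(\nu_k-p_{t_k})\|\le C\delta m^{-1/2}\big(E_k+k^{-\alpha/2}\big)+C\delta m^{-3/2}.
\]
We have $\delta\sum_{k<j}(j-k)^{-1/2}k^{-\alpha/2}\le C\delta j^{(1-\alpha)/2}\le Cj^{-\alpha/2}$. Lemma \ref{lem:duhamel} and \eqref{beta} therefore give
\[
E_j\le Cj^{-\alpha/2}+C\delta\sum_{k=1}^{j-1}(j-k)^{-1/2}E_k .
\]
By Lemma \ref{lem:gronwall}, $E_n\le Ch^{\alpha/2}$. Applying \eqref{shift} to $\varphi$, we conclude that
\[
|\E\varphi(Z_n)-\E\varphi(X_1)|\le\E|\varphi(Z_n)-\varphi(Z_n+\delta U)|+E_n\sup|\varphi|\le Ch^{\alpha/2}.
\]
This completes the proof. \qed

\end{document}
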